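\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bq}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\vp}{\varphi}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\mcg}{MCG}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Question}[Thm]{Question}
\newtheorem*{MainThm}{Theorem~\ref{thm:main}}
\newtheorem*{MainThmB}{Theorem~\ref{thm:kernels}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\title{Only planar ends can be forgotten}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study homomorphisms from the mapping class group of an orientable infinite-genus 2-manifold, or from a large subgroup of it, to the mapping class group of an arbitrary orientable 2-manifold. We assume neither continuity nor surjectivity. We prove that such a homomorphism either kills every compactly supported class or, near the identity, kills only classes that become trivial when the planar ends are filled in. If there are finitely many planar ends, the kernels of the second kind are exactly the discrete normal subgroups. As a corollary, every nontrivial homomorphism from the mapping class group of the blooming Cantor tree surface to a mapping class group is injective.
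\end{abstract}

\maketitle

\section{Introduction}

The planar ends of a surface can be filled in, and doing so induces a homomorphism of mapping class groups. Problem~4.45 of \cite{AIM} asks whether an end accumulated by genus can be forgotten in a similar way. Aramayona, de Pool, Skipper, Tao, Vlamis, and Wu \cite{Unforgettable} proved that, for infinite-genus surfaces without planar ends, no continuous epimorphism between pure mapping class groups does this. However, a homomorphism between big mapping class groups need not be continuous or onto, and it need not resemble a map of surfaces. This article is about the question that lies behind the problem:
\begin{quote}
\emph{How much can a homomorphism between mapping class groups forget?}
\end{quote}

Let $M$ be an orientable 2-manifold of infinite genus, and give its mapping class group $\mcg(M)$ the compact-open topology. Write $\Gamma_c(M)$ for the subgroup of compactly supported classes and $\Gamma(M)$ for its closure. Adjoining to $M$ all of its planar ends produces a 2-manifold $\overline M$ and a \emph{filling homomorphism}
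\[
\cF\colon \mcg(M)\to\mcg(\overline M).
\]

\begin{Def}
Let $G$ be a subgroup of $\mcg(M)$, with the subspace topology.
\begin{itemize}
\item As in \cite{Unforgettable}, $G$ is \emph{large} if $\Gamma(M)\le G$.
\item A homomorphism defined on a large subgroup is \emph{singular} if its kernel contains $\Gamma_c(M)$, and \emph{nonsingular} otherwise.
\end{itemize}
\end{Def}

The full and the pure mapping class groups are large. A homomorphism is nonsingular as soon as one Dehn twist survives. Singular homomorphisms exist: there are surjections from pure mapping class groups to $\bz$ \cite{APV} and to $\bq$ \cite{Domat}, and some mapping class groups contain every countable group \cite{Aougab}. Our main theorem concerns all the other homomorphisms.

\begin{MainThm}
Let $M$ and $N$ be orientable 2-manifolds with $M$ of infinite genus, and let $G$ be a large subgroup of $\mcg(M)$. For every nonsingular homomorphism $\vp\colon G\to\mcg(N)$ there is an open subgroup $U$ of $G$ such that
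\[
U\cap\ker\vp\ \le\ \ker\cF .
\]
\end{MainThm}

The ends of $M$, the target $N$, and the image of $\vp$ are arbitrary, and $\vp$ is a homomorphism of abstract groups. The conclusion is that $\cF|_U$ factors through $\vp|_U$. Since $\cF$ is itself nonsingular, it is the nonsingular homomorphism that forgets the most near the identity. In particular, a class that is supported close to a non-planar end and is nontrivial in $\overline M$ is never killed. So no nonsingular homomorphism forgets a non-planar end.

When there are finitely many planar ends, we can list the kernels.

\begin{MainThmB}
Let $M$ be an orientable infinite-genus 2-manifold with finitely many planar ends, and let $D$ be a normal subgroup of a large subgroup $G$ of $\mcg(M)$. The following are equivalent.
\begin{enumerate}
\item $D$ is the kernel of a nonsingular homomorphism from $G$ to the mapping class group of some orientable 2-manifold.
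\item $D$ is the kernel of a continuous such homomorphism.
\item $D$ is discrete.
\end{enumerate}
\end{MainThmB}

The hypothesis on the ends is necessary. If there are infinitely many planar ends, then $\ker\cF$ contains Dehn twists about curves outside any given compact set, and so it is not discrete. Many large subgroups have no nontrivial discrete normal subgroup, and for these we obtain a dichotomy.

\begin{Cor}\label{cor:injective}
Let $M$ be an orientable infinite-genus 2-manifold without planar ends, and let $G$ be a large subgroup of $\mcg(M)$ that can move each compact subset of $M$ off itself. Then every homomorphism from $G$ to a mapping class group is injective or singular.
\end{Cor}

This applies to every large subgroup when $M$ is the Loch Ness monster surface, and to the full mapping class group of the ladder surface. For the blooming Cantor tree surface, whose ends are non-planar and form a Cantor set, singular homomorphisms can be ruled out as well. The group in the next corollary was shown to be Hopfian in \cite{Unforgettable}.

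\begin{Cor}\label{cor:blooming}
Every nontrivial homomorphism from the mapping class group of the blooming Cantor tree surface to the mapping class group of an orientable 2-manifold is injective.
\end{Cor}

In the other direction, Theorem~\ref{thm:kernels} and work of Horbez--Qing--Rafi \cite{HQR} show that the subgroup $U$ cannot be dropped from Theorem~\ref{thm:main}. The following applies, for instance, when $M$ has exactly three ends, all non-planar.

\begin{Cor}\label{cor:nondisplaceable}
Let $M$ be an orientable infinite-genus 2-manifold with finitely many planar ends. If some finite-type subsurface of $M$ meets all of its images under homeomorphisms of $M$, then $\mcg(M)$ has a continuous nonsingular homomorphism to a mapping class group that is not injective.
\end{Cor}

Our results describe kernels. They do not say that a homomorphism is induced by a map of surfaces, and for infinitely many planar ends they leave the following open.

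\begin{Question}
If $M$ has infinitely many planar ends, which normal subgroups of $\ker\cF$ are kernels of homomorphisms to mapping class groups?
\end{Question}

\subsubsection*{Motivation and context}

Earlier rigidity theorems for big mapping class groups assume something about the image. Bavard--Dowdall--Rafi \cite{BDR} treat isomorphisms between finite-index subgroups. Aramayona--Leininger--McLeay \cite{ALM} treat continuous injections that take Dehn twists to Dehn twists. In \cite{Unforgettable}, surjectivity is used to show that compactly supported classes have compactly supported images, which brings the finite-type theory into play. For a general homomorphism this step is unavailable, and we never determine the image of a Dehn twist.

We use only one property of the target: it has a subgroup of countable index that acts faithfully on a countable linearly ordered set. This goes back to Nielsen and Thurston; see \cite{ShortWiest}. An argument of Dixon--Neumann--Thomas \cite{DNT} takes the place of continuity, and turns $\vp$ into an action on the line of the classes supported near a non-planar end.

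We study this action through the Euler number of a disk-pushing subgroup. That idea is due to Mann--Wolff \cite{MannWolff}, who used it to classify the circle actions of the mapping class group of a closed surface with one marked point. Calegari--Chen \cite{CalegariChen} proved the analogous theorem for the plane minus a Cantor set. Our Lemma~\ref{lem:cofinal} is a relative of the theorem of Ba--Clay--Ghaswala \cite{BCG} that the boundary twist of a one-holed surface is cofinal in every left order. The new difficulty here is the presence of many ends. Lemma~\ref{lem:sign} shows that non-planar ends never lower the Euler number. Planar ends can lower it, and Lemma~\ref{lem:dichotomy} shows that each of them is either forgotten outright or stops doing so on one canonical subinterval.

\section{Preliminaries}

\subsection{Surfaces and twists}

Surfaces are connected, orientable, and second countable, and they have compact boundary. A \emph{2-manifold} is a surface with empty boundary. A surface is \emph{$k$-holed} if it is compact and has $k$ boundary components. A compact subsurface is \emph{tidy} if it contains the boundary of the ambient surface and each complementary component is non-compact, has connected boundary, and is either planar or of infinite genus. Every compact set lies in a tidy subsurface.

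For a non-compact surface $W$ with boundary, $\Gamma_c(W)$ is the direct limit of the groups $\mcg(\Sigma,\partial\Sigma)$ over the compact subsurfaces $\Sigma$. If $W$ lies in a 2-manifold $M$, the same symbol denotes its image in $\mcg(M)$. The Dehn twist about $a$ is $t_a$. A \emph{band sum} of two boundary components $u$ and $v$ is the third boundary component of a regular neighborhood of $u$, $v$, and an arc joining them. Any two band sums of $u$ and $v$ have conjugate twists. A \emph{handle at $u$} is a two-holed subsurface of genus one that has $u$ as a boundary component.

\begin{Lem}\label{lem:twists}
Let $\Sigma$ be a compact surface of genus at least three, and let $P=\mcg(\Sigma,\partial\Sigma)$.
\begin{enumerate}
\item $P$ is perfect and is generated by the non-separating twists, which are all conjugate.
\item Given an arc joining two different boundary components, $P$ is generated by twists about non-separating curves that meet the arc at most once.
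\item If $a$ and $b$ are disjoint curves with non-separating union, then $t_at_b^{-1}$ normally generates $P$.
\end{enumerate}
\end{Lem}

\begin{proof}
For (1), see \cite[\S4.4 and \S5.1]{Primer}. The Humphries generators in \cite[\S4.4.4]{Primer} give (2), using the short arc between two adjacent boundary components. Part (3) is the criterion of Lanier--Margalit \cite{LM}. Choose $c$ meeting $a$ once and missing $b$. In the quotient by $t_at_b^{-1}$, the twists $t_a$ and $t_c$ commute and satisfy the braid relation, so they are equal. The same then holds for all pairs of curves that meet once. Hence the quotient is cyclic, and so it is trivial.
\end{proof}

Consequently, if $X$ has infinite genus then $\Gamma_c(X)$ is perfect and is generated by twists about non-separating curves of $X$. Also, a nonsingular homomorphism kills no non-separating twist.

We use the Alexander method \cite{HMV} in the following form: a mapping class of an infinite-genus surface that fixes every curve is a product of twists about boundary components. For an infinite-type 2-manifold, the pointwise stabilizers of finite sets of curves form a neighborhood basis of the identity. So do the subgroups of classes having a representative that is the identity on a given compact set.

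\subsection{Mapping class groups and linear orders}

All actions on linearly ordered sets preserve the order.

\begin{Lem}\label{lem:order}
Let $N$ be a 2-manifold. There is an open subgroup $V$ of $\mcg(N)$ and an action of $V$ on a countable linearly ordered set $\Omega$ such that the pointwise stabilizers of finite subsets of $\Omega$ are open and form a neighborhood basis of the identity. In particular, $V$ has countable index, acts faithfully, and is torsion free.
\end{Lem}

\begin{proof}
If $N$ has finite type, take $V$ trivial. Otherwise, write $N=\mathbb H^2/\pi$, where the limit set of $\pi$ is the whole circle. Each lift of a homeomorphism of $N$ extends to the circle, and isotopies do not change the extension \cite{CantwellConlon}. Fix non-commuting hyperbolic elements $\alpha,\beta\in\pi$. Let $V$ consist of the classes having a lift that commutes with both; such a lift is unique. Then $V$ acts on the circle and fixes the attracting point $\alpha^+$. Let $\Omega$ be the set of attracting points $\gamma^+\neq\alpha^+$ of hyperbolic elements $\gamma\in\pi$, ordered by cutting the circle at $\alpha^+$.

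A homeomorphism that is the identity on based loops representing $\alpha$, $\beta$, and $\gamma$ has a lift commuting with all three. So $V$ and the point stabilizers are open. If $\gamma$ represents a curve, then an element of $V$ that fixes $\gamma^+$ fixes that curve. So the stabilizers of finite sets form a basis.
\end{proof}

\subsection{Translation numbers and Euler numbers}

Let $\cH$ be the group of homeomorphisms of $\br$ that commute with the unit translation, and let $\tau(f)=\lim f^n(0)/n$. The function $\tau$ is conjugation invariant, is additive on commuting elements, and vanishes exactly on the elements with a fixed point. It satisfies $|\tau(fg)-\tau(f)-\tau(g)|\le1$; see \cite{Ghys}. We need a rescaled form of the Milnor--Wood inequality.

\begin{Lem}\label{lem:MW}
Let $y\in\cH$ with $\tau(y)\neq0$. If $f$ is a product of $g\geq 1$ commutators in the centralizer of $y$ in $\cH$, then $|\tau(f)|\le(2g-1)|\tau(y)|$.
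\end{Lem}

\begin{proof}
As $y$ has no fixed point, a homeomorphism of $\br$, possibly decreasing, conjugates it to the unit translation. This carries the centralizer of $y$ into $\cH$. Comparing the orbits of an element with those of $y$ shows that it divides translation numbers by $\tau(y)$. So we may assume that $y$ is the unit translation. A commutator is the product of an element and a conjugate of its inverse. Thus $f$ is a product of $2g$ elements whose translation numbers sum to zero, and we apply the inequality for $\tau$ a total of $2g-1$ times.
\end{proof}

Let $F$ be a compact surface with nonempty boundary and $\chi(F)<0$, and let $c_1,\dots,c_m\in\pi_1(F)$ represent the coherently oriented boundary components. The \emph{Euler number} of a homomorphism $\sigma\colon\pi_1(F)\to\cH$ is $\sum_j\tau(\sigma(c_j))$. We call $\sigma$ \emph{maximal} if its Euler number is $\pm\chi(F)$. The next theorem is due to Matsumoto \cite{Matsumoto} for closed surfaces and to Burger--Iozzi--Wienhard in the form that we need.

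\begin{Thm}[{\cite[Theorem~4.18]{BIW}}]\label{thm:BIW}
Let $\sigma\colon\pi_1(F)\to\cH$ be maximal, and fix a finite-area hyperbolic structure on the interior of $F$. Then the action of $\pi_1(F)$ on $\br/\bz$ is semi-conjugate to its action on $\partial\mathbb H^2$: there is an equivariant, continuous, monotone map $h\colon\br/\bz\to\partial\mathbb H^2$ of degree $\pm1$. In particular, $\pi_1(F)$ acts faithfully on $\br/\bz$. \qed
\end{Thm}

\section{Subgroups of countable index}

A subgroup of countable index in $\Gamma(M)$ need not be open. In this section we show that it still contains the compactly supported classes that lie near the non-planar ends. The first lemma adapts an argument from \cite{DNT}.

\begin{Lem}\label{lem:product}
Let $P_1,P_2,\dots$ be perfect groups. Every subgroup $H$ of countable index in $\prod_nP_n$ contains some $P_n$.
\end{Lem}

\begin{proof}
A subgroup of countable index in an infinite product projects onto at least one factor. Otherwise it would lie in a product of infinitely many proper subgroups, which has uncountable index.

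Partition the indices into infinitely many infinite sets, and apply this observation to the corresponding subproducts. We find an infinite subproduct $Q$ onto which $H$ projects. Then $L=H\cap Q$ is normal in $Q$. It has countable index in $Q$, so it projects onto some factor $P_n$ of $Q$. Hence $L\geq[L,P_n]=[P_n,P_n]=P_n$.
\end{proof}

\begin{Prop}\label{prop:tame}
Let $M$ be an infinite-genus 2-manifold, and let $H$ have countable index in $\Gamma(M)$. There is a compact set $K\subset M$ such that $\Gamma_c(X)\le H$ for every infinite-genus subsurface $X$ disjoint from $K$.
\end{Prop}

\begin{proof}
Each non-separating curve of $X$ lies in a one-holed subsurface of $X$ of genus three. So it suffices to find $K$ such that $H$ contains the image of $\mcg(Y,\partial Y)$ for all such subsurfaces $Y$ of $M\ssm K$. If there is no such $K$, we can choose a locally finite sequence of disjoint counterexamples $Y_n$. There is then a homomorphism $\prod_n\mcg(Y_n,\partial Y_n)\to\Gamma(M)$. The preimage of $H$ has countable index and contains no factor, which contradicts Lemma~\ref{lem:product}.
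\end{proof}

\section{Actions on the line}\label{sec:line}

In this section, $W$ is a non-compact surface without planar ends whose boundary components are $u,q_1,\dots,q_l$, with $l\geq0$. The component $u$ is distinguished, and $z=t_u$. In the application, the curves $q_i$ will surround planar ends of $M$.

Suppose that $\Gamma_c(W)$ acts on a linearly ordered set. A point is \emph{admissible} if it is not a global fixed point, but is fixed by $t_{q_1},\dots,t_{q_l}$ and by all classes supported outside some compact set. We will prove the following.

\begin{Thm}\label{thm:line}
Let $\Gamma_c(W)$ act on a linearly ordered set with an admissible point. Suppose that $f\in\Gamma_c(W)$ acts trivially and is supported in the complement of a handle at $u$. Then $f$ becomes trivial when $q_1,\dots,q_l$ are capped with disks.
\end{Thm}

We first replace the ordered set by the line, with $z$ acting as the unit translation (Lemma~\ref{lem:cofinal}). Pushing $u$ around a compact subsurface then gives a representation in $\cH$, whose Euler number has one error term for each other boundary component (Lemma~\ref{lem:push}). The terms that come from ends of $W$ can be made to vanish (Lemma~\ref{lem:sign}). This proves the theorem when the terms that come from the $q_i$ vanish too (Proposition~\ref{prop:kept}). In general, we attach canonical intervals to each non-separating loop (Lemma~\ref{lem:intervals}). We then show that either some $q_i$ can be capped, or all the error terms vanish for the action on one of these intervals (Lemma~\ref{lem:dichotomy}).

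An action of $\Gamma_c(W)$ on $\br$ is \emph{normalized} if it has an admissible point and $z$ is the unit translation. Such an action takes values in $\cH$, because $z$ is central.

\begin{Lem}\label{lem:cofinal}
Let $\Gamma_c(W)$ act on a linearly ordered set with an admissible point $x$. There is a normalized action whose kernel contains the kernel of the given one.
\end{Lem}

\begin{proof}
Let $J$ be the convex hull of the $\langle z\rangle$-orbit of $x$. We claim that $J$ is invariant. Each translate of $J$ is the hull of a $\langle z\rangle$-orbit, so two translates are equal or disjoint. The translates are therefore linearly ordered, and an element preserves one of them as soon as its square does.

Any given element is supported in a compact subsurface $\Sigma\supset\partial W$ so large that all its boundary twists other than $z$ fix $x$. Let $k$ be the number of boundary components of $\Sigma$. By adding handles, we may assume that its genus $g$ satisfies $g\geq3$ and $2g-2\geq k$.

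The closed surface of genus $g$ is a double cover of the torus with $2g-2$ branch points. Choose the cover so that some non-separating curve lifts to two curves $a$ and $b$. Their union is non-separating. Delete invariant disks around $k$ of the branch points, and undo the half-rotation of the covering involution near the boundary. This gives $r\in\mcg(\Sigma,\partial\Sigma)$ such that $r(a)=b$ and $r^2$ is the product of the $k$ boundary twists.

The element $r^2$ preserves $J$ and is central in $\mcg(\Sigma,\partial\Sigma)$. So $r$ lies in the normal subgroup of elements preserving every $\mcg(\Sigma,\partial\Sigma)$-translate of $J$. This subgroup contains $[r,t_a]=t_bt_a^{-1}$, and it is the whole group by Lemma~\ref{lem:twists}. The claim follows.

Let $O$ be the orbit of $x$. It is countable and has more than one point, and by the claim the $\langle z\rangle$-orbit of $x$ is unbounded in $O$ in both directions. With the lexicographic order, $O\times\bq$ is isomorphic to $\bq$. The action on the first factor therefore extends to an action on $\br$ in which $z$ has no fixed point. Conjugate $z$ to the unit translation. The point $(x,0)$ is admissible.
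\end{proof}

For the rest of the section we fix a normalized action. A non-separating curve, or a curve that bounds a one-holed subsurface, can be moved off any compact set by an element of $\Gamma_c(W)$. Its twist then fixes the admissible point. Hence
\begin{equation}\label{eq:zero}\tag{$\star$}
\tau(t_c)=0\quad\text{if $c$ is non-separating, bounds a one-holed subsurface, or is some $q_i$.}
\end{equation}

\subsection{Pushing a boundary component}

\begin{Lem}\label{lem:push}
Let $\Sigma$ be a compact surface with boundary components $v_0,v_1,\dots,v_m$, where $m\geq1$. Let $\widehat\Sigma$ be obtained by capping $v_0$ with a disk centered at $*$. There is a homomorphism $\rho\colon\pi_1(\widehat\Sigma,*)\to\mcg(\Sigma,\partial\Sigma)$ with the following properties.
\begin{enumerate}
\item Modulo $\langle t_{v_0}\rangle$, we have $f\rho(\delta)f^{-1}=\rho(f_*\delta)$ for all $f$ and $\delta$. If $\delta$ is simple, then modulo $\langle t_{v_0}\rangle$ we have $\rho(\delta)=t_at_b^{-1}$, where $a$ and $b$ are the curves on its two sides.
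\item For one coherent orientation of the simple loops $c_j$ around $v_1,\dots,v_m$,
\[
\rho(c_j)=t_{w_j}t_{v_j}^{-1}t_{v_0}^{n_j}\qquad\text{and}\qquad\sum_{j=1}^m n_j=\chi(\widehat\Sigma),
\]
where $w_j$ is a band sum of $v_0$ and $v_j$.
\end{enumerate}
\end{Lem}

\begin{proof}
Disk-pushing \cite[\S4.2.5]{Primer} is a homomorphism from the fundamental group of the unit tangent bundle of $\widehat\Sigma$ to $\mcg(\Sigma,\partial\Sigma)$. It is natural with respect to mapping classes. It takes the fiber to $t_{v_0}^{\pm1}$ and the tangent lift of a smooth simple loop to $t_at_b^{-1}$. A nowhere-zero vector field gives a section of the bundle, and we let $\rho$ be the resulting composition.

This gives (1) and the formula for $\rho(c_j)$. Here $n_j$ is the winding number of the vector field along $v_j$, up to a sign that depends only on conventions. By the Poincar\'e--Hopf theorem, $\sum n_j=\pm\chi(\widehat\Sigma)$, where the sign does not depend on $\Sigma$. To find it, let $\Sigma$ be an annulus. Then $c_1$ and $w_1$ are trivial and $t_{v_1}=t_{v_0}$, so $n_1=1=\chi(\widehat\Sigma)$.
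\end{proof}

If $\Sigma\subset W$ has positive genus and $v_0=u$, we obtain a representation $\pi_1(\widehat\Sigma)\to\cH$ whose Euler number is
\begin{equation}\label{eq:euler}\tag{$\star\star$}
\chi(\widehat\Sigma)+\sum_{j=1}^m\bigl(\tau(t_{w_j})-\tau(t_{v_j})\bigr).
\end{equation}
We say that $\Sigma$ is \emph{maximal} if this representation is maximal.

\begin{Lem}\label{lem:sign}
If $v$ and $v'$ are the boundary components of a two-holed subsurface of $W$ of positive genus, then $\tau(t_v)\tau(t_{v'})\le0$. In particular, in a family of curves any two of which bound such a subsurface, at most two have twists with nonzero translation number.
\end{Lem}

\begin{proof}
Suppose that $\tau(t_v)\neq0$, and let $g$ be the genus of the subsurface. Apply Lemma~\ref{lem:push} to it with $v_0=v$. We find that $t_wt_{v'}^{-1}t_v^{1-2g}$ is a product of $g$ commutators of elements that commute with $t_v$. The band sum $w$ bounds a one-holed subsurface, so $\tau(t_w)=0$. Lemma~\ref{lem:MW} gives
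\[
|(2g-1)\tau(t_v)+\tau(t_{v'})|\le(2g-1)|\tau(t_v)|,
\]
and the first assertion follows. For the second, two of any three nonzero numbers have the same sign.
\end{proof}

\begin{Prop}\label{prop:kept}
Suppose that, for each $i$, the twist about a band sum of $u$ and $q_i$ has a fixed point in $\br$. Then every element that acts trivially is a product of powers of $t_{q_1},\dots,t_{q_l}$.
\end{Prop}

\begin{proof}
Let $f$ act trivially, and let $\Sigma_0$ be a tidy subsurface that supports $f$. Its complementary components $X_j$ have infinite genus. In each of them choose two-holed subsurfaces $R_j^1\subset\dots\subset R_j^5$, where $R^h_j$ has genus $h$ and is bounded by $\partial X_j$ and a curve $v_j^h$.

Choose an arc from $u$ to $v_j^5$ that meets each $v_j^h$ once. Let $w_j^h$ be the band sum of $u$ and $v_j^h$ along the initial part of this arc. For $h<h'$, the curves $v_j^h$ and $v_j^{h'}$ bound a two-holed subsurface of genus $h'-h$. So do $w_j^h$ and $w_j^{h'}$: the region between them is an annulus with the part of $R_j^{h'}\ssm R_j^h$ off the arc attached. By Lemma~\ref{lem:sign}, there is $h_j\in\{1,\dots,5\}$ for which the twists about $v_j^{h_j}$ and $w_j^{h_j}$ both have translation number zero.

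Let $\Sigma=\Sigma_0\cup\bigcup_jR_j^{h_j}$. All the terms of the sum in \eqref{eq:euler} vanish, so $\Sigma$ is maximal. By Theorem~\ref{thm:BIW}, $\pi_1(\widehat\Sigma)$ acts faithfully on $\br/\bz$. Since $f$ acts trivially, the loops $\delta$ and $f_*\delta$ act in the same way, for every $\delta$. Thus $f_*$ is the identity, and $f$ is a product of powers of the boundary twists of $\Sigma$. The twist about $v_j^{h_j}$ does not occur, because $f$ fixes an essential arc in $R_j^{h_j}$ with both endpoints on that curve. The twist $z$ does not occur, because $\tau(f)=0$.
\end{proof}

\subsection{The intervals of a loop}

Let $\widehat W$ be obtained by capping $u$ with a disk centered at $*$. From now on, a \emph{loop} is the isotopy class of a non-separating simple loop in $\widehat W$ based at $*$. We picture it as an arc in $W$ with both endpoints on $u$. A regular neighborhood of $u$ and a loop $\gamma$ is a pair of pants. Its other boundary components $a$ and $b$ are the \emph{cuffs} of $\gamma$, and the closure of its complement is denoted $W_\gamma$. Two loops are \emph{dual} if they meet only at $*$ and cross there.

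\begin{Lem}\label{lem:intervals}
One can assign to each unoriented loop $\gamma$ an open set $I(\gamma)\subset\br/\bz$ with two components, in such a way that the following hold.
\begin{enumerate}
\item $gI(\gamma)=I(g\gamma)$ for all $g\in\Gamma_c(W)$. The group $\Gamma_c(W_\gamma)$ preserves each component of $I(\gamma)$, and so fixes its boundary points.
\item If $\beta$ is dual to $\gamma$, then the complement of $I(\beta)$ consists of two closed arcs, possibly points, one in each component of $I(\gamma)$.
\item The components can be labeled $I_a(\gamma)$ and $I_b(\gamma)$ by the cuffs so that $t_a$ has a fixed point in $I_b(\gamma)$ but none in $I_a(\gamma)$, while $t_b$ has a fixed point in $I_a(\gamma)$ but none in $I_b(\gamma)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $R$ be a two-holed subsurface of positive genus bounded by $u$ and a curve $v$. By \eqref{eq:zero} and \eqref{eq:euler}, $R$ is maximal if $\tau(t_v)=0$. By Lemma~\ref{lem:sign}, we can arrange this by adding at most two handles to $R$. So every one-holed subsurface of $\widehat W$ around $*$ lies in some $\widehat R$ with $R$ two-holed and maximal.

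Let $A_\gamma$ be the homeomorphism of $\br/\bz$ induced by $t_at_b^{-1}$. For $\beta$ dual to $\gamma$, let $I(\gamma,\beta)$ be the union of those components of the complement of the fixed set of $A_\gamma$ that contain a fixed point of $A_\beta$. This does not depend on orientations, and $gI(\gamma,\beta)=I(g\gamma,g\beta)$.

Suppose that $\gamma$ and $\beta$ lie in $\widehat R$ with $R$ two-holed and maximal, and let $h$ be given by Theorem~\ref{thm:BIW}. The elements $\gamma$ and $\beta$ are hyperbolic and their axes cross. The fixed points of $A_\gamma$ lie over the endpoints $\gamma^\pm$ of the axis. The fixed points of $A_\beta$ lie over $\beta^\pm$, and both of these fibers contain one, being invariant closed arcs. Therefore
\[
I(\gamma,\beta)=h^{-1}\bigl(\partial\mathbb H^2\ssm\{\gamma^+,\gamma^-\}\bigr).
\]
In particular, $I(\gamma,\beta)$ is the same for all duals $\beta$ in $\widehat R$.

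We claim that it is the same for all duals. The group $\Gamma_c(W_\gamma)$ acts transitively on them. By Lemma~\ref{lem:twists}, it is generated by twists $t_c$, where $c$ is non-separating in $W_\gamma$ and meets $\beta$ at most once. If $c$ misses $\beta$, then $t_c\beta=\beta$. Otherwise, the chain $\gamma\cup\beta\cup c$ has connected complement, so it lies in a one-holed subsurface of $\widehat W$, and $I(\gamma,t_c\beta)=I(\gamma,\beta)$ by the previous paragraph. Thus each generator preserves $I(\gamma,\beta)$, and the claim follows.

Set $I(\gamma)=I(\gamma,\beta)$. Part (1) holds because $\Gamma_c(W_\gamma)$ is perfect, and (2) follows from the displayed formula.

For (3), name the cuffs so that $t_a^n$ takes $\beta$ to $\beta\gamma^{\pm n}$ and $t_b^n$ takes it to $\gamma^{\pm n}\beta$. Let $y^\pm$ be a fixed point of $A_\beta$ over $\beta^\pm$. Then $h(t_a^ny^+)$ and $h(t_a^ny^-)$ are the fixed points of $\beta\gamma^{\pm n}$, and they lie on the same sides of the axis of $\gamma$ as $\beta^+$ and $\beta^-$, respectively. As $|n|\to\infty$, the attracting point of $\beta\gamma^{\pm n}$ accumulates only at $\beta(\gamma^+)$ and $\beta(\gamma^-)$, which lie strictly on the side of $\beta^+$. The repelling point accumulates only at $\gamma^+$ and $\gamma^-$.

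So the $t_a$-orbit of $y^+$ is relatively compact in its component of $I(\gamma)$, and $t_a$ has a fixed point there. The orbit of $y^-$ is not relatively compact in the other component. If $t_a$ had a fixed point in that component, then, since it commutes with $A_\gamma$, its fixed points would accumulate at both ends and every orbit would be relatively compact. So it has none. For $t_b$ the same argument applies to $\gamma^{\pm n}\beta$, with the two sides exchanged.
\end{proof}

\begin{Lem}\label{lem:dichotomy}
Let $\gamma$ be a loop with cuffs $a$ and $b$, let $q$ be one of the $q_i$, and let $a'$ be a band sum of $a$ and $q$ in $W_\gamma$. Let $\Pi$ be the kernel of the homomorphism on $\Gamma_c(W)$ induced by capping $q$ with a disk. Then $t_{a'}$ has a fixed point in $I_a(\gamma)$, or $\Pi$ fixes an admissible point of $\br$.
\end{Lem}

\begin{proof}
The curves $u,q,a',b$ bound a four-holed sphere $Z$ with connected complement. The arc $\gamma$ separates $b$ from $q$ and $a'$ in $Z$. Let $\gamma'$ be a disjoint arc in $Z$ that separates $a'$ from $q$ and $b$. Thus $\gamma'$ is obtained by sliding $\gamma$ across $q$.

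Both $t_{a'}$ and $t_b$ lie in $\Gamma_c(W_{\gamma'})$, so they fix the boundary points of $I(\gamma')$. Suppose that $t_{a'}$ has no fixed point in $I_a(\gamma)$. As $t_b$ has none in $I_b(\gamma)$, the boundary of $I(\gamma')$ is disjoint from $I(\gamma)$.

A half-turn of $Z$ that preserves $u$ and $q$ and exchanges $a'$ with $b$ gives rise to an element of $\Gamma_c(W)$ exchanging $\gamma$ and $\gamma'$. So the boundary of $I(\gamma)$ is also disjoint from $I(\gamma')$. Hence a component of $I(\gamma)$ and a component of $I(\gamma')$ are equal or disjoint. There is a loop dual to both $\gamma$ and $\gamma'$, and Lemma~\ref{lem:intervals}(2) now shows that $I(\gamma)=I(\gamma')$.

All pairs of loops that differ by a slide across $q$ are in one $\Gamma_c(W)$-orbit. Two loops that become isotopic when $q$ is capped differ by finitely many such slides. It follows that $\Pi$ preserves $I(\gamma)$.

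The components of the preimage of $I(\gamma)$ in $\br$ are ordered like $\bz$. An element that permutes them and has translation number zero must preserve each one. The disk-pushing group $\Pi$ is generated by $t_q$ and by products $t_ct_{c'}^{-1}$ of commuting non-separating twists. The group $\Gamma_c(W_\gamma)$ is generated by non-separating twists. By \eqref{eq:zero}, both groups fix any endpoint $y$ of one of these components. Now $\Gamma_c(W_\gamma)$ contains every $t_{q_i}$ and all classes supported outside some compact set, while $z$ moves $y$. So $y$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
We use induction on $l$. By Lemma~\ref{lem:cofinal}, we may assume that the action is normalized. Let $R$ be the given handle at $u$, let $s$ be its other boundary component, and let $W_1$ be the closure of $W\ssm R$. Choose dual loops $\gamma$ and $\beta$ in $\widehat R$, and let $a$ and $b$ be the cuffs of $\gamma$.

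Suppose that the second alternative of Lemma~\ref{lem:dichotomy} holds for some $q_i$. The normal subgroup $\Pi$ acts trivially on the orbit of the admissible point that it fixes. So the group of the surface obtained by capping $q_i$ acts on this orbit with an admissible point. The image of $f$ acts trivially, and we are done by induction.

Otherwise, and in particular if $l=0$, the twist about a band sum of $a$ and $q_i$ in $W_\gamma$ has a fixed point in $I=I_a(\gamma)$ for every $i$. We will apply Proposition~\ref{prop:kept} to the action of $\Gamma_c(W_\gamma)$ on $I$. The distinguished boundary component is now $a$, and the others are $b,q_1,\dots,q_l$. Since $t_a$ has no fixed point in $I$, we can identify $I$ with $\br$ so that $t_a$ is the unit translation.

By Lemma~\ref{lem:intervals}, $I$ contains a boundary point $y$ of $I(\beta)$, and $y$ is fixed by $\Gamma_c(W_1)\le\Gamma_c(W_\beta)$. The central element $t_b$ has fixed points in $I$. The smallest of them that is at least $y$ is fixed by both $t_b$ and $\Gamma_c(W_1)$, so it is admissible. Thus the action on $I$ is normalized. Finally, $s$ is a band sum of $a$ and $b$, and $t_s$ fixes $y$.

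By Proposition~\ref{prop:kept}, $f$ is a product of powers of $t_b,t_{q_1},\dots,t_{q_l}$ in $\Gamma_c(W_\gamma)$. As $f$ is supported in $W_1$, it fixes the arc $\beta\cap W_\gamma$, which joins $a$ to $b$. So $t_b$ does not occur, and $f$ becomes trivial when the $q_i$ are capped.
\end{proof}

\section{Proof of the main theorem}

We first deal with compactly supported classes that lie near the non-planar ends.

\begin{Prop}\label{prop:local}
Let $M$ be an infinite-genus 2-manifold, let $G\le\mcg(M)$ be large, and let $\vp\colon G\to\mcg(N)$ be nonsingular. There are disjoint closed subsurfaces $X_1,\dots,X_k$ of $M$, each of infinite genus with connected boundary, such that the complement of their union is connected and has finite positive genus, and
\[
\Gamma_c(X_i)\cap\ker\vp\le\ker\cF\qquad\text{for every } i.
\]
\end{Prop}

\begin{proof}
Take $V\le\mcg(N)$ and $\Omega$ from Lemma~\ref{lem:order}. The group $H=\Gamma(M)\cap\vp^{-1}(V)$ has countable index in $\Gamma(M)$ and acts on $\Omega$. By Proposition~\ref{prop:tame}, there is a tidy subsurface of $M$ such that $\Gamma_c(X)\le H$ for each complementary component $X$ of infinite genus. We find one of the $X_i$ inside each such $X$.

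Let $a$ be a non-separating curve of $X$. Since $\vp(t_a)\neq1$ and $V$ acts faithfully, $t_a$ moves some $x\in\Omega$. The stabilizer of $x$ in $H$ has countable index in $\Gamma(M)$, so Proposition~\ref{prop:tame} applies to it. We obtain a tidy subsurface $\Sigma_0$ of $X$ containing $a$ such that $\Gamma_c(Z)$ fixes $x$ for each infinite-genus component $Z$ of $X\ssm\Sigma_0$.

Join the planar components of $X\ssm\Sigma_0$ to $\partial X$ by disjoint arcs in $\Sigma_0\ssm a$. Remove from $X$ a regular neighborhood of $\partial X$, these arcs, and these components. After this change, $X$ still has connected boundary and contains $a$, and every component of $X\ssm\Sigma_0$ has infinite genus. Choose a handle $R$ at $\partial X$ in $X$, and let $X_i$ be the closure of $X\ssm R$.

Let $f\in\Gamma_c(X_i)\cap\ker\vp$. Choose a tidy subsurface $\Sigma$ of $X$ that contains neighborhoods of $\Sigma_0$, of $R$, and of the support of $f$. Let $q_1,\dots,q_l$ be the curves that bound the planar components of $X\ssm\Sigma$. Each of them lies in a component of $X\ssm\Sigma_0$, so $t_{q_1},\dots,t_{q_l}$ fix $x$.

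In each infinite-genus component of $X\ssm\Sigma$, take an increasing sequence of two-holed subsurfaces of growing genus that contain the boundary of the component. Let $W$ be the union of $\Sigma$ and all these subsurfaces. Then $W$ is a non-compact surface without planar ends, with boundary components $u=\partial X$ and $q_1,\dots,q_l$. The inclusion induces $\Gamma_c(W)\to\Gamma_c(X)$, and hence an action of $\Gamma_c(W)$ on $\Omega$. The point $x$ is moved by $t_a$ and is fixed by the classes supported outside $\Sigma$, so it is admissible.

By Theorem~\ref{thm:line}, $f$ becomes trivial when the $q_i$ are capped. These curves bound disks in $\overline M$, so $\cF(f)=1$.
\end{proof}

\begin{Thm}\label{thm:main}
Let $M$ and $N$ be orientable 2-manifolds with $M$ of infinite genus, and let $G$ be a large subgroup of $\mcg(M)$. For every nonsingular homomorphism $\vp\colon G\to\mcg(N)$ there is an open subgroup $U$ of $G$ such that $U\cap\ker\vp\le\ker\cF$.
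\end{Thm}

\begin{proof}
Take $X_1,\dots,X_k$ from Proposition~\ref{prop:local}. Let $K$ be a tidy subsurface of $M$ that contains, for each $i$, a handle at $\partial X_i$ in $X_i$. Let $U$ consist of the elements of $G$ having a representative that is the identity on $K$.

Let $f\in U\cap\ker\vp$, and choose such a representative. It preserves each $X_i$, and so its extension to $\overline M$ preserves the surface $\overline X_i$ obtained by filling in the planar ends of $X_i$. The components of $M\ssm K$ outside the $X_i$ are planar, and they become disks in $\overline M$. Hence we may take the extension to be supported on $\bigcup_i\overline X_i$.

Every curve of $\overline X_i$ is represented by a curve $c\subset X_i$. The commutator $[f,t_c]=t_{f(c)}t_c^{-1}$ lies in $\Gamma_c(X_i)\cap\ker\vp$, so it is killed by $\cF$. Thus $f(c)$ and $c$ are isotopic in $\overline M$, and therefore in $\overline X_i$. By the Alexander method, the restriction of $f$ to $\overline X_i$ is a power of the boundary twist. It is the identity on a handle at $\partial X_i$, so the power is zero. Hence $\cF(f)=1$.
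\end{proof}

\begin{Rem}
The proof applies to homomorphisms into any group having a subgroup of countable index that acts faithfully on a countable linearly ordered set.
\end{Rem}

\begin{Cor}\label{cor:discrete}
In Theorem~\ref{thm:main}, if $M$ has finitely many planar ends, then $\ker\vp$ is discrete.
\end{Cor}

\begin{proof}
It suffices to see that $\ker\cF$ is discrete. Choose a tidy subsurface $K$ of positive genus such that each complementary component is a once-punctured disk or has no planar ends. Let $f\in\ker\cF$ be the identity on $K$. The infinite-genus components of $M\ssm K$ are unchanged in $\overline M$, so $f$ fixes every curve in them. Thus $f$ is a product of powers of the twists about their boundaries. These curves are essential and pairwise non-isotopic in $\overline M$, so $f=1$.
\end{proof}

\subsection{Injectivity}

\begin{proof}[Proof of Corollary~\ref{cor:injective}]
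Let $\vp$ be nonsingular. By Corollary~\ref{cor:discrete}, there is a compact set $K$ such that no nontrivial element of $\ker\vp$ is supported outside $K$. Suppose that $f\in\ker\vp$ is nontrivial. It moves a curve $c$, so $[f,t_c]$ is a nontrivial element of $\ker\vp$ supported in some compact set $K'\supset K$. Conjugating by an element of $G$ that moves $K'$ off itself gives a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:blooming}]
Let $M$ be the blooming Cantor tree surface. Corollary~\ref{cor:injective} applies to $\mcg(M)$, so we must show that a singular homomorphism $\vp\colon\mcg(M)\to\mcg(N)$ is trivial. We use two theorems of Vlamis \cite{Vlamis}: every homomorphism from $\mcg(M)$ to a separable group is continuous, and every element that moves an end normally generates $\mcg(M)$.

Take $V\le\mcg(N)$ from Lemma~\ref{lem:order}. The open subgroup $\vp^{-1}(V)$ contains all classes supported in some non-compact subsurface $X$ with connected boundary. Cut $X$ into a pair of pants containing $\partial X$ and two homeomorphic non-compact pieces. There is a class $g$ supported in $X$ that exchanges the two pieces and whose square is supported in the pair of pants. Then $\vp(g)^2=1$. As $V$ is torsion free, $\vp(g)=1$. Since $g$ moves an end, $\vp$ is trivial.
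\end{proof}

\section{Realizing kernels}

It remains to show that every discrete normal subgroup is a kernel. The quotient by such a subgroup inherits the local structure in Lemma~\ref{lem:order}, and this is enough to make it act on a surface. The construction is a many-vertex version of the way that Calegari--Chen \cite{CalegariChen} turn an action on the circle into an action on a surface.

\begin{Prop}\label{prop:embed}
Let $Q$ be a second countable Hausdorff topological group. Suppose that an open subgroup $V$ acts on a countable linearly ordered set, and that the pointwise stabilizers of finite subsets are open and form a neighborhood basis of the identity. Then there is a continuous injective homomorphism $Q\to\mcg(N)$ for some orientable 2-manifold $N$.
\end{Prop}

\begin{proof}
Call a subgroup $B$ of a group $A$ \emph{convex} if $A/B$ has an $A$-invariant linear order. Lexicographic orders show that the pointwise stabilizers in the statement are convex in $V$, and that a convex subgroup of a convex subgroup is convex. Also, if $B$ is convex in $A$ and $A'\le A$, then $A'\cap B$ is convex in $A'$.

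Let $g\in Q$. Choose open subgroups $B,B'\le V\cap gVg^{-1}$, with $B$ convex in $V$ and $B'$ convex in $gVg^{-1}$. Then $E=B\cap B'$ is convex in both $B$ and $B'$, and hence in both $V$ and $gVg^{-1}$. We can make $E$ arbitrarily small. Choose a sequence of such pairs $(g_i,E_i)$ in which the $g_i$ represent all the cosets of $V$. Arrange also that $g_i=1$ for infinitely many $i$, and that the corresponding $E_i$ have trivial intersection.

Let $T$ be the graph with vertex set $Q/V$ and edge set $\bigsqcup_iQ/E_i$, where the edge $pE_i$ runs from $pV$ to $pg_iV$. It is countable and connected, and $Q$ acts on it with open stabilizers. The half-edges at the vertex $V$ form countably many $V$-orbits, with stabilizers $E_i$ and $g_i^{-1}E_ig_i$. These are convex in $V$, so the half-edges at $V$ have a $V$-invariant linear order. Transport it to the other vertices.

For each vertex $v$, choose disjoint open intervals $J_\lambda\subset(0,1)$ with dense union, indexed and ordered by the half-edges $\lambda$ at $v$. Let
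\[
D_v=(0,1)^2\cup\bigcup_\lambda J_\lambda\times\{0\}.
\]
Each $p\in Q$ determines an increasing homeomorphism of $(0,1)$ that takes each $J_\lambda$ affinely to $J_{p\lambda}$. Acting on the first coordinate gives a homeomorphism $D_v\to D_{pv}$. For each edge, glue the two corresponding intervals by the decreasing affine map. The result is an orientable 2-manifold $N$ of infinite type on which $Q$ acts by orientation-preserving homeomorphisms.

The pieces $D_v$ are contractible, so free homotopy classes of closed curves in $N$ correspond equivariantly to those of closed edge paths in $T$. A closed edge path has open stabilizer, so $Q\to\mcg(N)$ is continuous. A nontrivial element of $Q$ lies outside some $E_i$ with $g_i=1$. It therefore takes one closed edge of $T$ to another, and so it acts nontrivially on $H_1(N)$.
\end{proof}

\begin{Thm}\label{thm:kernels}
Let $M$ be an orientable infinite-genus 2-manifold with finitely many planar ends, and let $D$ be a normal subgroup of a large subgroup $G$ of $\mcg(M)$. The following are equivalent.
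\begin{enumerate}
\item $D$ is the kernel of a nonsingular homomorphism from $G$ to the mapping class group of some orientable 2-manifold.
\item $D$ is the kernel of a continuous such homomorphism.
\item $D$ is discrete.
\end{enumerate}
\end{Thm}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Corollary~\ref{cor:discrete}. Suppose that $D$ is discrete, so that it is closed in $G$. Apply Lemma~\ref{lem:order} to $M$, and choose a finite subset of $\Omega$ whose pointwise stabilizer in $G\cap V$ meets $D$ trivially. This stabilizer maps homeomorphically onto an open subgroup of $G/D$. By Proposition~\ref{prop:embed}, $D$ is the kernel of a continuous homomorphism $G\to\mcg(N)$. It is nonsingular because $\Gamma_c(M)$ is not discrete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nondisplaceable}]
By \cite{HQR}, the hypothesis implies that $\mcg(M)$ has a normal non-abelian free subgroup $D$. By Theorem~\ref{thm:kernels}, it suffices to show that $D$ is discrete.

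Suppose not, and let $K$ be a tidy subsurface. A nontrivial element $f\in D$ close enough to the identity is the identity on $K$ and, by the Alexander method, moves a curve $c$ outside $K$. Then $[f,t_c]$ is a nontrivial, compactly supported element of $D$ whose support misses $K$. So $D$ contains nontrivial elements $f_1,f_2,\dots$ with disjoint compact supports that leave every compact set.

They all lie in the centralizer of $f_1$ in $D$, which is infinite cyclic. Hence there is $k\geq1$ such that every $f_n^k$ is a nontrivial power of $f_1$. These powers converge to the identity. This is impossible, because the classes supported in a fixed compact set form a discrete subgroup.
\end{proof}

\end{document}
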